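\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
{\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}{\end{genericthm*}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\oo}{\mathfrak{o}}
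\newcommand{\mm}{\mathfrak{m}}
\newcommand{\der}{\partial}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Th}{Th}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}

\title{Counting the Liouville closures of an $H_T$-field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be an o-minimal expansion of the theory of real closed fields. Kaplan proved that an $H_T$-field has one or two $T$-Liouville closures when $T$ is power bounded or is an exponential expansion of a suitable power bounded theory. We remove all assumptions on $T$. The number of $T$-Liouville closures is always $1$, $2$, or $2^{\aleph_0}$, and we determine when each value occurs. We give an expansion of the real exponential field for which the value $2^{\aleph_0}$ is attained, and another for which an $H_T$-field with a gap has only one closure.
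\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\noindent
Fix a complete o-minimal theory $T$, in a language $\cL$, which expands the theory of real closed ordered fields. Let $K\models T$ carry a $T$-derivation $\der$ with constant field $C$. Write $\cO$ for the convex hull of $C$ and $\oo$ for its maximal ideal. Following Kaplan~\cite{Ka22}, we call $K$ an \textbf{$H_T$-field} if
\begin{enumerate}
\item[(H1)] every $f>C$ has $f'>0$, and
\item[(H2)] $\cO=C+\oo$.
\end{enumerate}
Such a field is \textbf{Liouville closed} if each of its elements has the form $f'$ and also the form $g^\dagger:=g'/g$. A \textbf{$T$-Liouville extension} of $K$ is an $H_T$-field extension with constant field $C$ in which every element is reached from $K$ by finitely many steps, each adjoining an integral or an exponential integral and taking the definable closure. A \textbf{$T$-Liouville closure} is a Liouville closed $T$-Liouville extension.

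\medskip\noindent
Aschenbrenner and van den Dries~\cite{AD02} showed that an $H$-field has one or two Liouville closures, and Gehret~\cite{Ge17} showed that there is only one exactly when the field is grounded or $\lambda$-free. Kaplan proved both statements for $H_T$-fields when $T$ is power bounded~\cite[Theorem 5.16]{Ka22}, and for exponential expansions of power bounded theories such as $\Th(\R_{\mathrm{an},\exp})$~\cite[Theorem 7.11]{Ka22}. His proofs use the Wilkie inequality in the power bounded theory. To our knowledge, even the existence of $T$-Liouville closures has not been established for general $T$.

\medskip\noindent
In this article we prove existence and compute the number of closures for every $T$. Neither the bound of two nor Gehret's criterion holds in general.

\subsection*{Flexible and rigid $H_T$-fields}
The notions of a \emph{gap} and of a \emph{grounded} field are recalled in Section~\ref{sec:prelims}. Let $K$ be an ungrounded $H_T$-field. An element $\lambda$ of an $H_T$-field extension of $K$ is a \textbf{$\lambda$-element over $K$} if
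\[
\lambda+g^{\dagger\dagger}\ \prec\ g^\dagger\qquad\text{for all $g\in K$ with $g\succ1$.}
\]
Then $K$ is \textbf{$\lambda$-free} if it contains no such element; see~\cite[Corollary 11.6.1]{ADH17}. In particular, a field with trivial derivation is not $\lambda$-free.

\medskip\noindent
Suppose that $K$ is not $\lambda$-free. A nonzero element $\gamma$ of an $H_T$-field extension is a \textbf{gap element for $K$} if either $v\gamma$ is a gap in $K$, or $K$ has no gap and $-\gamma^\dagger$ is a $\lambda$-element over $K$ lying in $K$. We call $K$ \textbf{flexible} if some gap element for $K$ has an infinitesimal integral in some $H_T$-field extension, and \textbf{rigid} otherwise. Theorem~\ref{thm:gap} below tests for rigidity inside the field: a field with a gap is rigid if and only if it defines a function satisfying a certain differential inequality.

\medskip\noindent
For $C\models T$, let $C\langle x\rangle$ be the $H_T$-field of germs at $+\infty$ of definable functions $C\to C$, so $x>C$ and $x'=1$. When $C$ is the prime model of $T$, we denote this field by $\cH_T$.

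\subsection*{Outline and overview of results}
Sections~\ref{sec:prelims} and~\ref{sec:lambda} contain preliminaries. In Section~\ref{sec:int} we adjoin integrals in the absence of a gap and show that this preserves $\lambda$-freeness. In Section~\ref{sec:gap} we integrate gaps. The main theorem is proved in Section~\ref{sec:count}.

\begin{namedthm*}{Theorem~\ref{thm:main}}
Every $H_T$-field $K$ has a $T$-Liouville closure, and every Liouville closed $H_T$-field extension of $K$ contains one. Up to isomorphism over $K$, the number of $T$-Liouville closures of $K$ is as follows.
\begin{enumerate}
\item If $K$ is grounded or $\lambda$-free, it is $1$.
\item If $\cH_T$ is not flexible, it is $1$ for rigid $K$ and $2$ for flexible $K$.
\item If $\cH_T$ is flexible, it is $2^{\aleph_0}$ for every rigid or flexible $K$.
\end{enumerate}
\end{namedthm*}

\noindent
Thus the bound of two holds for $T$ exactly when $\cH_T$ is not flexible. This covers the Pfaffian closure of every o-minimal expansion of the real field (Corollary~\ref{cor:pfaff}). In Section~\ref{sec:examples} we show that both new possibilities occur.

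\begin{namedthm*}{Theorem~\ref{thm:many}}
There is an o-minimal expansion of $\R_{\exp}$ whose theory $T$ has $\cH_T$ flexible. For this $T$, the field $\R$ with trivial derivation has $2^{\aleph_0}$ many $T$-Liouville closures.
\end{namedthm*}

\begin{namedthm*}{Theorem~\ref{thm:rigid}}
There are an o-minimal expansion of $\R_{\exp}$, with theory $T$, and an $H_T$-field which has a gap but only one $T$-Liouville closure.
\end{namedthm*}

\noindent
In place of the Wilkie inequality we use Freni's theorem on weakly immediate types~\cite{Fr24}, together with the derivation $d/da$ on a simple extension $K\langle a\rangle$, which Freni studies in~\cite{Fr25}. The sign change argument in Proposition~\ref{prop:int} comes from~\cite{vdD00} and~\cite[Proposition 8.3]{Ka22}, and towers of extensions are used as in~\cite{AD02,Ge17,Ka22}. The examples rest on the theorem of Chernikov, Kaplan, and Padgett~\cite{CKP26} that analytic Abel functions of $\exp$ generate o-minimal structures. The link between gaps and transexponential growth goes back to Miller and Speissegger~\cite{MS02}.

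\section{Preliminaries}\label{sec:prelims}

\subsection{Notation and conventions}
After expanding by definitions, we may assume that $T$ is model complete. ``$K$-definable'' means $\cL$-definable with parameters from $K$. We write $K\langle A\rangle$ for the definable closure of $K\cup A$. Independence, bases, and the rank $\rk$ refer to this closure operator. By exchange, $K\langle b\rangle=K\langle a\rangle$ for all $b\in K\langle a\rangle\setminus K$. For $S\subseteq K$, put $K^{>S}:=\{y\in K:y>S\}$.

\medskip\noindent
The cut of $a\notin K$ over $K$ is \textbf{irrational} if both of its sides are nonempty, the lower side has no maximum, and the upper side has no minimum. In that case, every $\cL(K)$-formula true of $a$ holds on a closed interval around $a$ with endpoints in $K$. Each $K$-definable function is $\cC^1$ on such an interval, so $K$ is cofinal in $K\langle a\rangle$.

\medskip\noindent
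We use the valuation $v\colon K^\times\to\Gamma$ of $\cO$ and the relations $\preceq,\prec,\asymp,\sim$ as in~\cite{Ka22}. Extensions and embeddings of $H_T$-fields respect $\cL$, $\der$, and $\cO$. Subscripts, as in $C_L$ and $\Gamma_L$, indicate the field.

\subsection{$T$-derivations and $H_T$-fields}
A \textbf{$T$-derivation} is a map $\der\colon K\to K$ with $\der F(u)=\nabla F(u)\cdot\der u$ for each $\emptyset$-definable $\cC^1$-function $F$ on an open set. Its constant field is an elementary $\cL$-substructure of $K$. A $K$-linear combination of $T$-derivations is a $T$-derivation. For a unary function $G$, note the difference between the derivative $G'(y)$ and the element $G(y)'=\der(G(y))$.

\begin{fact}[\cite{FK21}, Lemmas 2.12 and 2.13]\label{fact:der}
Let $\der$ be a $T$-derivation on $K$.
\begin{enumerate}[(i)]
\item For each $K$-definable $\cC^1$-function $G$ on an open set, there is a $K$-definable function $G^{[\der]}$ with $G(u)'=G^{[\der]}(u)+\nabla G(u)\cdot u'$. This identity persists in extensions, and $G^{[\der]}=0$ if $G$ is $C$-definable.
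\item If $A$ is a basis of $L\models T$ over $K$, then $\der$ extends uniquely to a $T$-derivation on $L$ with any prescribed values on $A$.
\end{enumerate}
\end{fact}

\noindent
Let $K$ be an $H_T$-field. Put
\[
(\Gamma^<)':=\{v(f'):f\succ1\},\qquad(\Gamma^>)':=\{v(f'):0\neq f\prec1\},\qquad\Psi:=\{v(f^\dagger):f\succ 1\}.
\]
The field $K$ is \textbf{grounded} if $\Psi$ has a largest element. A \textbf{gap} is an element $\beta\in\Gamma$ with $\Psi<\beta<(\Gamma^>)'$. We use the following facts without further reference.

\begin{fact}[\cite{ADH17}, Sections 9.1, 9.2, and 10.5]\label{fact:H}
Let $f\in K$ and $g\in K^\times$ with $g\not\asymp1$.
\begin{enumerate}[(i)]
\item If $f\prec g$, then $f'\prec g'$. If $f\sim g$, then $f'\sim g'$. The converses hold when $f\not\asymp1$ or $g\succ1$.
\item If $f\preceq1$, then $f'\prec g^\dagger$. If $1\preceq f\preceq g^2$, then $f^\dagger\preceq g^\dagger$.
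\item Suppose that $K$ is ungrounded. Then $(\Gamma^<)'<(\Gamma^>)'$, and at most one element of $\Gamma$ lies in neither set. Such an element is a gap. If $s\in K^\times$ and $vs$ is not a gap, then $s\sim h'$ for some nonzero $h\not\asymp1$.
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:test}
Let $L\models T$ extend $K$ and carry a $T$-derivation extending $\der$. Give $L$ the convex hull $\cO_L$ of $C$. If $\cO_L=C+\oo_L$ and $g'>0$ for all $g\in L^{>C}$, then $L$ is an $H_T$-field extension of $K$ with $C_L=C$.
\end{lemma}
\begin{proof}
No constant is infinite, so no nonzero constant is infinitesimal. Hence $C_L=C$.
\end{proof}

\subsection{$T$-convex valuation rings}
A \textbf{$T$-convex} ring is a convex subring closed under all continuous $\emptyset$-definable unary functions. An example is the convex hull of an elementary substructure. The residue field of a $T$-convex ring is naturally a model of $T$~\cite{DL95}. In this subsection, valued fields are models of $T$ with a $T$-convex ring.

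\begin{fact}[\cite{DL95}, Section 5]\label{fact:rank}
If $L$ is a valued field extension of $K$, then $\rk(\res L|\res K)\leq\rk(L|K)$.
\end{fact}

\noindent
An element $a$ of an extension of $K$ is \textbf{weakly immediate over $K$} if for every $y\in K$ there is $z\in K^\times$ with $a-y\sim z$. Equivalently, $v(a-K)$ has no largest element. Then $K$ is nontrivially valued and the cut of $a$ is irrational.

\begin{fact}[\cite{Fr24}, Theorem A]\label{fact:freni}
If $a$ is weakly immediate over $K$, then $\res K\langle a\rangle=\res K$, and no $b\in K\langle a\rangle$ satisfies $\cO<b<K^{>\cO}$.
\end{fact}

\begin{lemma}\label{lem:mvt}
Let $a$ be weakly immediate over $K$, let $F$ be $K$-definable, and suppose that $|F'(a)|>e$ where $0<e\in K$. Then for each $w\in K$ there is $y\in K$ with $|F(a)-w|\geq e|a-y|$.
\end{lemma}
\begin{proof}
Take a closed interval $I$ around $a$ on which $F$ is $\cC^1$ with $|F'|>e$. Let $y\in I$ be the point where $F$ is closest to $w$. Then $|F(a)-w|\geq|F(a)-F(y)|\geq e|a-y|$.
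\end{proof}

\noindent
The next lemma concerns residually constructible extensions in the sense of~\cite{FM25}. We include the short proof.

\begin{lemma}\label{lem:res}
Let $K$ be an $H_T$-field. Inside a model of $T$ containing $K$, let $E$ be an elementary extension of $C$ with $E<K^{>C}$. Put $L:=K\langle E\rangle$ and $V:=\{y\in L:|y|<K^{>C}\}$, and let $\mm$ be the maximal ideal of $V$.
\begin{enumerate}[(i)]
\item $V$ is $T$-convex, $V=E+\mm$, and any basis of $E$ over $C$ is a basis of $L$ over $K$.
\item For each $g\in L\setminus K$, the field $K\langle g\rangle$ contains an element of $V\setminus(C+\mm)$. In particular, $g$ is not weakly immediate over $K$ with respect to $V$.
\item If $D$ is a $T$-derivation on $L$ with $DK=0$ and $DE\subseteq E$, then $D\mm\subseteq\mm$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ be continuous and $\emptyset$-definable and let $d\in K^{>C}$. Then $|F|<d$ on $\cO$, so by o-minimality $|F|<d$ on $[-d_1,d_1]$ for some $d_1\in K^{>C}$. Hence $V$ is $T$-convex. The residue map embeds $E$ into $V/\mm$. If $e\in E^n$ is independent over $C$, then Fact~\ref{fact:rank} gives
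\[
n\ \leq\ \rk(\res K\langle e\rangle|C)\ \leq\ \rk(K\langle e\rangle|K)\ \leq\ n.
\]
So $e$ is independent over $K$ and $\res K\langle e\rangle=C\langle e\rangle$. This proves (i).

For (ii), take such a tuple $e$ with $g\in K\langle e\rangle$. Since $K\langle e\rangle$ has rank $n-1$ over $K\langle g\rangle$, Fact~\ref{fact:rank} shows that $\res K\langle g\rangle\neq C$. The second claim follows from Fact~\ref{fact:freni}.

For (iii), let $g=G(e)\in\mm$ with $e$ as above and $G$ a $K$-definable function which is $\cC^1$ near $e$. As $Dg=\nabla G(e)\cdot De$, it suffices by symmetry to show that $\der_1G(e)\in\mm$, where $\der_1$ is the first partial derivative. Suppose not, and take $\epsilon\in\oo$ with $|g|<\epsilon$. Then $|\der_1G(e)|>\sqrt\epsilon$. Both inequalities persist when $e_1$ is replaced by any point of $[a,e_1]$, for some $a<e_1$ in $K\langle e_2,\dots,e_n\rangle$. The mean value theorem gives $e_1-a\leq2\sqrt\epsilon\in\mm$. This is impossible, as $\res K\langle e_2,\dots,e_n\rangle=C\langle e_2,\dots,e_n\rangle$.
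\end{proof}

\section{$\lambda$-elements and gaps}\label{sec:lambda}
\noindent
By Miller's dichotomy~\cite{Mi96}, $T$ is either power bounded or defines an exponential function. In the first case our main theorem reduces to Kaplan's, so we concentrate on the second.

\begin{assumption}
Until Theorem~\ref{thm:main}, we assume that $T$ defines $\exp$ and that $K$ is an $H_T$-field.
\end{assumption}

\noindent
Since $g^\dagger=(\log|g|)'$, the field $K$ is ungrounded with $\Psi=(\Gamma^<)'$, and it is Liouville closed if and only if $\der K=K$. For the same reason, $\lambda$ is a $\lambda$-element over $K$ if and only if $\lambda+(f')^\dagger\prec f'$ for all $f\succ1$ in $K$. We call an $H_T$-field extension $L$ of $K$ \textbf{coinitial} if $K^{>C}$ is coinitial in $L^{>C_L}$.

\begin{lemma}\label{lem:lambda}
Let $L$ be an $H_T$-field extension of $K$, let $\lambda\in L$, and let $s\in L^\times$.
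\begin{enumerate}[(i)]
\item If $\lambda$ is a $\lambda$-element over $K$ and $s\asymp f'$, where $f\in K^\times$ and $f\not\asymp1$, then $\lambda+s^\dagger\sim f^\dagger$.
\item If $L$ is coinitial, then every $\lambda$-element over $K$ is a $\lambda$-element over $L$.
\item If $\epsilon'\prec s\prec f'$ for all $\epsilon\prec1\prec f$ in $K$, then $-s^\dagger$ is a $\lambda$-element over $K$. For $s\in K^\times$, the element $-s^\dagger$ is a $\lambda$-element over $K$ if and only if $vs$ is a gap in $K$.
\item Let $K$ be $\lambda$-free and let $\lambda$ be a $\lambda$-element over $K$. Then $\lambda$ is weakly immediate over $K$, and $v(\lambda-K)\subseteq\Psi$.
\item If $K$ has no gap and $-s^\dagger$ is a $\lambda$-element over $K$, then $\log|s|$ is weakly immediate over $K$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the definition applied to $f$ or $1/f$ gives $\lambda+f^{\dagger\dagger}\prec f^\dagger$. Now use that $(f')^\dagger=f^{\dagger\dagger}+f^\dagger$ and $(s/f')^\dagger\prec f^\dagger$.

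For (ii), let $f\succ1$ in $L$ and take $h\in K$ with $1\prec h\prec f$. Since $(1/f)'\prec h'\prec f'$, we have $1\prec f'/h'\prec f^2$, so $(f'/h')^\dagger\preceq f^\dagger\prec f'$. Adding $\lambda+(h')^\dagger\prec h'$ gives $\lambda+(f')^\dagger\prec f'$.

For (iii), if $f\succ1$ lies in $K$, then $1\prec f'/s\prec f^2$, so $(f'/s)^\dagger\prec f'$. This proves the first claim. If $s\in K^\times$ and $vs$ is not a gap, then (i) shows that $-s^\dagger$ is not a $\lambda$-element over $K$.

For (iv), let $y\in K$ and take $f\succ1$ in $K$ with $y+(f')^\dagger\succeq f'$. Then $y-\lambda\sim y+(f')^\dagger$, and this element of $K$ has valuation in $\Psi$.

For (v), let $y\in K$ and take $f\in K^\times$ with $f\not\asymp1$ and $\exp y\asymp f'$. By (i), $(y-\log|s|)'\sim f^\dagger$. Hence $y-\log|s|\sim\log|f|$.
\end{proof}

\noindent
By (iii), a $\lambda$-free field has no gap. By (ii) and (iii), a gap remains a gap in any coinitial extension. It is clear from the definition that a union of a chain of $\lambda$-free fields is $\lambda$-free.

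\begin{lemma}\label{lem:gapelts}
Suppose that $K$ is not $\lambda$-free. Any two gap elements for $K$ in a given extension have the same valuation. Every Liouville closed extension of $K$ contains gap elements for $K$, and either all or none of them have infinitesimal integrals there.
\end{lemma}
\begin{proof}
Suppose that $K$ has no gap, and let $\gamma_1,\gamma_2$ be gap elements. Then $(\gamma_1/\gamma_2)^\dagger$ is a difference of two $\lambda$-elements in $K$. It is therefore $\prec f'$ for all $f\succ1$ in $K$, so it is $\preceq\epsilon'$ for some $\epsilon\in\oo$. This gives $\gamma_1\asymp\gamma_2$. The rest is clear.
\end{proof}

\noindent
Every $H_T$-field is $\lambda$-free, flexible, or rigid, and we refer to this as its \textbf{kind}. For $0<\phi\in K$, replacing $\der$ by $\phi^{-1}\der$ in $K$ and its extensions preserves the kind of $K$. Indeed, $\lambda$-elements transform by $\lambda\mapsto(\lambda+\phi^\dagger)/\phi$ and gap elements by $\gamma\mapsto\gamma/\phi$.

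\section{Adjoining integrals}\label{sec:int}

\begin{proposition}\label{prop:int}
Let $s\in K\setminus\der K$, and suppose that $v(s-y')$ is not a gap for any $y\in K$. Then $K$ has a coinitial $H_T$-field extension $K\langle a\rangle$ with constant field $C$, where $a'=s$ and $a$ is weakly immediate over $K$. It embeds over $K$ into every $H_T$-field extension $M$ of $K$ with $s\in\der M$.
\end{proposition}
\begin{proof}
For each $y\in K$, choose a nonzero $f_y\not\asymp1$ in $K$ with $f_y'\sim s-y'$. If $f_y\succ1$ for all $y$, put $Y:=K$. Otherwise, subtract a derivative from $s$ to arrange that $f_0\prec1$, and put $Y:=\oo$. Then $f_y\prec1$ for all $y\in Y$. In either case, $Y$ is convex and for $y\in Y$ we have
\[
y+f_y,\ y+2f_y\in Y,\qquad f_{y+f_y}\prec f_y,\qquad f_{y+2f_y}\sim-f_y.
\]
Let $y,z\in Y$ with $f_y>0>f_z$. Then $f_y'$ and $f_z'$ have opposite signs, so $(z-y)'\sim(f_y-f_z)'$ and $z-y\sim f_y-f_z>0$. Thus the sign of $f_y$ determines a cut. Let $a$ realize this cut, so $y<a$ if and only if $f_y>0$, for $y\in Y$. Give $L:=K\langle a\rangle$ the convex hull of $C$ as its valuation ring.

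For $y\in Y$, the element $a$ lies between $y$ and $y+2f_y$. Applying this to $y+f_y$ gives $a-y\sim f_y$. For $y\in K\setminus Y$ we have $a-y\sim-y$. So $a$ is weakly immediate over $K$. By Fact~\ref{fact:freni}, $\cO_L=C+\oo_L$ and $K^{>C}$ is coinitial in $L^{>C}$.

Extend $\der$ to $L$ by $a'=s$. To apply Lemma~\ref{lem:test}, let $G$ be $K$-definable with $G(a)>d\in K^{>C}$, and suppose that $G(a)'\leq0$. On some interval $I\subseteq Y$ around $a$, we have $G>d$ and $G^{[\der]}+sG'\leq0$, and $G'$ has constant sign. For $y\in I$, axiom (H1) in $K$ gives
\[
0\ <\ G(y)'\ =\ G^{[\der]}(y)+G'(y)y'\ \leq\ G'(y)(y'-s).
\]
But $y'-s\sim-f_y'$ takes opposite signs on the two sides of $a$, a contradiction.

Finally, let $b\in M$ with $b'=s$. If $Y=\oo$, then $b\preceq1$, and we subtract a constant to arrange that $b\prec1$. Then $b-y\sim f_y$ for all $y\in Y$, so $b$ realizes the cut of $a$. The $\cL(K)$-embedding $a\mapsto b$ respects $\der$ by Fact~\ref{fact:der}. It respects the valuation because $L$ is coinitial and $\cO_L$ is the convex hull of $C$.
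\end{proof}

\noindent
The hypothesis holds for every $s\in K\setminus\der K$ if $K$ has no gap. It also holds whenever $vs\in(\Gamma^>)'$ and $s\notin\der K$.

\medskip\noindent
For the next proof, put $\Omega(z):=2z'+z^2$. Up to sign, this is the function $\omega$ of~\cite{ADH17}. For $u\neq0$ we have
\begin{equation}\label{eq:Omega}
\Omega(z+u)-\Omega(z)\ =\ 2u(z+u^\dagger)+u^2.
\end{equation}

\begin{proposition}\label{prop:preserve}
If $K$ is $\lambda$-free, then so is the extension $L=K\langle a\rangle$ of Proposition~\ref{prop:int}.
\end{proposition}
\begin{proof}
Let $D$ be the $T$-derivation on $L$ with $DK=0$ and $Da=1$. Its kernel is $K$. Each element of $L$ has the form $F(u)$, where $u$ is an independent tuple from $K\cup\{a\}$ and $F$ is $\emptyset$-definable and $\cC^2$ near $u$. Then $[D,\der]F(u)=\nabla F(u)\cdot[D,\der]u=0$, so $D$ commutes with $\der$.

We claim that if $\lambda\in L$ is a $\lambda$-element over $L$, then $v(D\lambda)$ is a gap in $L$. Since $\lambda\notin K$, we have $D\lambda\neq0$ and $L=K\langle\lambda\rangle$. Take a $K$-definable function $W$ with $\Omega(\lambda)=W(\lambda)$. Applying $D$ and dividing by $D\lambda$ gives
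\[
W'(\lambda)\ =\ 2\big(\lambda+(D\lambda)^\dagger\big).
\]
Suppose that $v(D\lambda)$ is not a gap. By Lemma~\ref{lem:lambda}(i) we have $vW'(\lambda)\in\Psi_L$. As $L$ is coinitial, there is $f\in K^{>C}$ with $|W'(\lambda)|>f'$. By Lemma~\ref{lem:lambda}(iv), $\lambda-y\succ(1/f)'$ for all $y\in K$. So Lemma~\ref{lem:mvt} gives
\begin{equation}\label{eq:far}
\Omega(\lambda)-w\ \succ\ f'\cdot(1/f)'\ \asymp\ (f^\dagger)^2\qquad\text{for all }w\in K.
\end{equation}
Now put $z:=-(f')^\dagger\in K$ and $u:=z-\lambda$. Two applications of Lemma~\ref{lem:lambda}(i) give $u\sim-f^\dagger=-(\log f)'$ and $\lambda+u^\dagger\sim(\log f)^\dagger\prec f^\dagger$. By~\eqref{eq:Omega}, we get $\Omega(z)-\Omega(\lambda)\sim(f^\dagger)^2$. This contradicts~\eqref{eq:far} and proves the claim.

If $L$ is not $\lambda$-free, then the claim gives $\gamma\in L$ such that $v\gamma$ is a gap in $L$. Then $-\gamma^\dagger$ is a $\lambda$-element over $L$. By the claim again, the valuation of
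\[
D(\gamma^\dagger)\ =\ (D\gamma/\gamma)'
\]
is a gap. This is impossible: by (H2), every nonzero derivative has valuation in $(\Gamma_L^<)'\cup(\Gamma_L^>)'$.
\end{proof}

\noindent
We will use that a $T$-Liouville closure of $K$ has no proper Liouville closed $H_T$-subfield containing $K$; see~\cite[Corollary 5.5]{Ka22}, which holds for all $T$. So any embedding over $K$ between $T$-Liouville closures of $K$ is an isomorphism.

\begin{corollary}\label{cor:unique}
If $K$ is $\lambda$-free, then $K$ has a $T$-Liouville closure which embeds over $K$ into every Liouville closed $H_T$-field extension of $K$. It is the only $T$-Liouville closure of $K$ up to isomorphism over $K$.
\end{corollary}
\begin{proof}
Adjoin integrals of all elements of $K$ one at a time by Proposition~\ref{prop:int}, taking unions at limit stages, and repeat this process $\omega$ times. Every stage is $\lambda$-free by Proposition~\ref{prop:preserve}, so no gap ever appears. The union is a $T$-Liouville closure, and the embedding is constructed stage by stage.
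\end{proof}

\section{Integrating a gap}\label{sec:gap}
\noindent
In Subsection~\ref{subsec:glue}, we assume that $v\gamma$ is a gap in $K$, where $0<\gamma\in K$.

\subsection{Obstructions}\label{subsec:glue}
\begin{definition}
An \textbf{obstruction} in $K$ is a monotone $K$-definable $\cC^1$-function $G\colon(0,1)\to K$ such that, for some $d\in K^{>C}$ and $r\in C$,
\[
G\ >\ d\qquad\text{and}\qquad G^{[\der]}\ \leq\ r\gamma|G'|\qquad\text{on }(0,1).
\]
\end{definition}

\noindent
This does not depend on the choice of $\gamma$. The next proposition inserts a whole $H_T$-field into the cut between $C$ and $K^{>C}$.

\begin{proposition}\label{prop:glue}
Let $(E,\der_E)$ be an $H_T$-field extension of $C\langle x\rangle$ with constant field $C$, in which $C\langle x\rangle$ is cofinal. Let $\phi:=\gamma$, or suppose that $K$ has no obstruction and let $\phi:=\gamma x^2$. Then $K$ has an $H_T$-field extension $L=K\langle E\rangle$ with constant field $C$ such that $E<K^{>C}$ and $\der|_E=\phi\der_E$.
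\end{proposition}
\begin{proof}
Take an elementary extension $(K^*,\der_0)$ of the $H_T$-field $K$ whose constant field contains $E$ as an $\cL$-extension of $C$. Then $E<K^{>C}$. Let $L$, $V$, and $\mm$ be as in Lemma~\ref{lem:res}. The field $L$ is closed under $\der_0$, and $V$, being the convex hull of $E$, equals $\cO_{K^*}\cap L$. Since $v\gamma$ is a gap in $K^*$, we have $\der_0\mm\subseteq\gamma\mm$.

Let $D$ be the $T$-derivation on $L$ which vanishes on $K$ and extends $\der_E$, and put $\der:=\der_0+\phi D$. By Lemma~\ref{lem:res}(iii), $\der\mm\subseteq\gamma\mm$. Hence
\begin{equation}\label{eq:inV}
(h+\epsilon)'\ \in\ \phi\,\der_E(h)\,(1+\mm)\qquad\text{for $h\in E\setminus C$ and $\epsilon\in\mm$.}
\end{equation}
Let $\cO_L$ be the convex hull of $C$. As $V=E+\mm$, we have $\cO_L=C+\oo_L$. By~\eqref{eq:inV}, $g'>0$ for all $g\in V^{>C}$. In view of Lemma~\ref{lem:test}, it remains to show that $g'>0$ when $g>V$ and $g\notin K$.

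By Lemma~\ref{lem:res}(ii), there is $\sigma\in K\langle g\rangle\cap V$ whose residue lies in $E\setminus C$. Using (H2) in $E$, we apply a fractional linear transformation over $C$ to arrange that $\sigma>C$. Then $\sigma'>0$. Since $C<\sigma<K^{>C}$, an $\cL(K)$-formula holds at $\sigma$ if and only if it holds at all sufficiently large $c\in C$, and if and only if it holds at all sufficiently small $y\in K^{>C}$. Write $g=G(\sigma)$ with $G$ a $K$-definable function, and take $d\in K^{>C}$ with $g>d$. For large $c\in C$ we have $G^{[\der]}(c)=G(c)'>0$, so $G^{[\der]}(\sigma)>0$. Since
\[
g'\ =\ G^{[\der]}(\sigma)+G'(\sigma)\sigma',
\]
we may assume that $G'(\sigma)<0$.

Suppose first that $\phi=\gamma$. Take a $C$-definable increasing bijection $F$ with $\sigma<F(x)$, and put $\ell:=\log\circ F^{-1}$. Then $C<\ell(\sigma)<\log x$, so~\eqref{eq:inV} gives $\ell'(\sigma)\sigma'=\ell(\sigma)'<\gamma$. On the other hand, for small $y\in K^{>C}$ we have $\ell(y)>C$, so $\ell'(y)y'>\gamma$ because $v\gamma$ is a gap. Thus
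\[
0\ <\ G(y)'\ <\ G^{[\der]}(y)+G'(y)\gamma/\ell'(y).
\]
The last expression is therefore positive at $\sigma$ as well. As $\sigma'<\gamma/\ell'(\sigma)$, we get $g'>0$.

Now suppose that $\phi=\gamma x^2$ and that $g'\leq0$. Since $\sigma'\in\gamma V$, the element $G^{[\der]}(\sigma)/(\gamma|G'(\sigma)|)$ of $K\langle\sigma\rangle$ lies in $V$. By Lemma~\ref{lem:res}(i) applied to $C\langle\sigma\rangle$, it is less than $F(\sigma)$ for some $C$-definable function $F$. So for large $c\in C$, the function $G$ is decreasing and $\cC^1$ on $[c,c+1]$, with $G>d$ and $G^{[\der]}\leq\gamma F|G'|$ there. On this interval $F$ is bounded by an element of $C$. Hence $y\mapsto G(c+y)$ is an obstruction, a contradiction.
\end{proof}

\noindent
Take $E=C\langle x\rangle$ in this proposition, and write $t$ for the image of $x$. We obtain $T$-Liouville extensions
\[
K_+:=K\langle t\rangle\text{ with }t'=\gamma,\qquad K_-:=K\langle t\rangle\text{ with }(-1/t)'=\gamma,
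\]
the second of which is defined when $K$ has no obstruction. In both, $C<t<K^{>C}$. By Lemma~\ref{lem:res}(i), $C\langle t\rangle^{>C}$ is coinitial in $K_\pm^{>C}$. If $K\neq C$, then $K$ is cofinal in $K_\pm$.

\begin{theorem}\label{thm:gap}
The field $K$ is rigid if and only if it has an obstruction. Let $M$ be an $H_T$-field extension of $K$ in which $\gamma$ has an integral. If this integral is infinite, then $K_+$ embeds into $M$ over $K$. Otherwise $K$ is flexible and $K_-$ embeds into $M$ over $K$.
\end{theorem}
\begin{proof}
If there is no obstruction, then $K_-$ shows that $K$ is flexible. Conversely, let $G$ be an obstruction with constants $d$ and $r$, and suppose that some extension contains $a\prec1$ with $a'\asymp\gamma$. Multiplying $a$ by a constant, we arrange that $|a'|\geq r\gamma$ and that $a'G'\leq0$ on $(0,1)$. For $y:=\frac12+a$ we get $G(y)>d$ and
\[
G(y)'\ \leq\ |G'(y)|\,(r\gamma-|a'|)\ \leq\ 0,
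\]
contradicting (H1).

Let $b\in M$ with $b'=\gamma$. If $b\succ1$, put $\tau:=b$. Otherwise, subtract a constant to arrange that $b\prec1$, and put $\tau:=-1/b$. Since $\epsilon'\prec b'\prec f'$ for all $\epsilon\prec1\prec f$ in $K$, we have $C_M<\tau<K^{>C}$ in either case. So $t\mapsto\tau$ defines an $\cL(K)$-embedding of $K_+$ or $K_-$, respectively, and it respects $\der$. Every element of $K_\pm^{>C}$ exceeds $\ell(t)$ for some $C$-definable function $\ell$ tending to $+\infty$, and $\ell(\tau)>C_M$. Hence the embedding respects the valuation.
\end{proof}

\subsection{Existence of closures}
We now drop the assumption that $K$ has a gap.

\begin{corollary}\label{cor:exist}
Every $H_T$-field has a $T$-Liouville closure.
\end{corollary}
\begin{proof}
Let $s\in K\setminus\der K$. Either Proposition~\ref{prop:int} applies to $s$, or some $v(s-y')$ is a gap, in which case we form $K_+$ with $\gamma=|s-y'|$. So $s$ has an integral in a $T$-Liouville extension of $K$. Now iterate as in Corollary~\ref{cor:unique}.
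\end{proof}

\noindent
In particular, flexibility can always be witnessed in a Liouville closed extension. We say that an $H_T$-field $N$ is \textbf{closed under small integration} if every $s\in N$ with $vs\in(\Gamma_N^>)'$ lies in $\der N$.

\begin{lemma}\label{lem:sharp}
Suppose that $K$ is not $\lambda$-free. Then $K$ has a $T$-Liouville extension $K^\sharp$ with the following properties.
\begin{enumerate}[(i)]
\item $K$ is cofinal in $K^\sharp$, and $K^\sharp$ contains a gap element for $K$ whose valuation is a gap in $K^\sharp$.
\item $K^\sharp$ embeds over $K$ into every Liouville closed $H_T$-field extension of $K$.
\item $K^\sharp$ and $K$ have the same kind.
\item In any $T$-Liouville extension of $K^\sharp$, the field $K^\sharp$ is the smallest $H_T$-subfield which contains $K$, contains a gap element for $K$, and is closed under small integration.
\end{enumerate}
\end{lemma}
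\begin{proof}
If $K$ has no gap, choose a $\lambda$-element $\lambda\in K$. It has no integral in $K$, by Lemma~\ref{lem:lambda}(iii). Adjoin $a$ with $a'=-\lambda$ by Proposition~\ref{prop:int}. Then $\exp a$ is a gap element for $K$, and its valuation is a gap in $K\langle a\rangle$ by Lemma~\ref{lem:lambda}(ii) and (iii). If $K$ has a gap, skip this step. Next, apply Proposition~\ref{prop:int} repeatedly to close under small integration, and call the result $K^\sharp$. Each step is coinitial and has the previous field cofinal in it. This gives (i) and (ii), and (iii) follows from them and Lemma~\ref{lem:gapelts}.

Let $N$ be a subfield with the properties in (iv). If $K$ has no gap, then $N$ contains an integral of some $\lambda$-element $\lambda_1\in K$. As in Lemma~\ref{lem:gapelts}, $\lambda-\lambda_1$ is zero or has valuation in $(\Gamma^>)'$, so $N$ also contains an integral of $\lambda$. Integrals are unique up to adding elements of $C$. By induction, $N$ contains every stage in the construction of $K^\sharp$.
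\end{proof}

\section{The number of $T$-Liouville closures}\label{sec:count}

\subsection{The kind of $K_+$ and $K_-$}
We show that once a gap has been integrated, the kind of the resulting field depends only on $T$.

\begin{lemma}\label{lem:transfer}
Let $L$ be a coinitial extension of $K$, no element of which is weakly immediate over $K$. Then $L$ is $\lambda$-free if and only if $K$ is. If they are not $\lambda$-free, then $L$ is flexible if and only if some gap element for $K$ has an infinitesimal integral in some $H_T$-field extension of $L$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem:lambda}(ii) and (iv). A gap in $K$ remains a gap in $L$. If $K$ has no gap, then $L$ has none, by Lemma~\ref{lem:lambda}(iii) and (v). So any gap element for $K$ in an extension of $L$ is a gap element for $L$. Now use Corollary~\ref{cor:exist} and Lemma~\ref{lem:gapelts}.
\end{proof}

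\begin{proposition}\label{prop:kind}
For every $C\models T$, the field $C\langle x\rangle$ has the same kind as $\cH_T$. If $K$ has a gap, then $K_+$ has the same kind as $\cH_T$, and so does $K_-$ when it is defined.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:res} with $\cH_T$ in place of $K$ and $C$ in place of $E$. It shows that the extension $\cH_T\subseteq C\langle x\rangle$ satisfies the hypotheses of Lemma~\ref{lem:transfer}. So for the first claim, we only need to show that $C\langle x\rangle$ is flexible if $\cH_T$ is. Let $M$ witness the flexibility of $\cH_T$. Replacing $M$ by an elementary extension, we may assume that $C\subseteq C_M$. Then $M$ extends $C\langle x\rangle$, and Lemma~\ref{lem:transfer} applies.

For the second claim, let $L$ be $K_+$ or $K_-$, put $\phi:=t'$, and give $L$ the derivation $\phi^{-1}\der$. This does not change its kind, and it makes $L$ a coinitial extension of $H:=C\langle t\rangle\cong C\langle x\rangle$. With the notation of Lemma~\ref{lem:res}, an element of $L$ is either outside $V$ or in $H+\mm$. In neither case is it weakly immediate over $H$. By Lemma~\ref{lem:transfer}, it again suffices to show that $L$ is flexible if $H$ is.

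Suppose that $H$ is flexible, and put $E:=(H^\sharp)_-$. Then $H$ is cofinal in $E$, and a gap element for $H$ has an infinitesimal integral in $E$. Form $K\langle E\rangle$ by Proposition~\ref{prop:glue}, with the same $\phi$. With the derivation $\phi^{-1}\der$, it is an $H_T$-field extension of both $L$ and $E$. So $L$ is flexible by Lemma~\ref{lem:transfer}.
\end{proof}

\subsection{The main theorem}
From here on, $T$ is arbitrary.

\begin{theorem}\label{thm:main}
Every $H_T$-field $K$ has a $T$-Liouville closure, and every Liouville closed $H_T$-field extension of $K$ contains one. Up to isomorphism over $K$, the number of $T$-Liouville closures of $K$ is as follows.
\begin{enumerate}
\item If $K$ is grounded or $\lambda$-free, it is $1$.
\item If $\cH_T$ is not flexible, it is $1$ for rigid $K$ and $2$ for flexible $K$.
\item If $\cH_T$ is flexible, it is $2^{\aleph_0}$ for every rigid or flexible $K$.
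\end{enumerate}
\end{theorem}
\begin{proof}
If $T$ is power bounded, then $\cH_T$ is grounded, and no $H_T$-field is rigid by~\cite[Propositions 5.14 and 5.15]{Ka22}. The theorem is then~\cite[Theorem 5.16]{Ka22}. So we assume that $T$ defines $\exp$. By Corollary~\ref{cor:unique}, we may also assume that $K$ is not $\lambda$-free.

We define a tree of $T$-Liouville extensions $K_u$, indexed by certain finite words $u$ in the letters $+$ and $-$. Put $K_\emptyset:=K$. If $K_u$ is $\lambda$-free, then $u$ is a leaf. Otherwise, fix $K_u^\sharp$ and a positive $\gamma_u\in K_u^\sharp$ whose valuation is the gap. Put $K_{u+}:=(K_u^\sharp)_+$, and if $K_u$ is flexible, put $K_{u-}:=(K_u^\sharp)_-$. By Proposition~\ref{prop:kind}, every $K_u$ with $u\neq\emptyset$ has the kind of $\cH_T$. If $\cH_T$ is flexible, the tree therefore has $2^{\aleph_0}$ maximal branches. Otherwise it has one or two, according to whether $K$ is rigid or flexible. It remains to match maximal branches with closures.

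For a maximal branch $\beta$, let $K_\beta$ be the union of the fields along $\beta$. We claim that $K_\beta$ is $\lambda$-free. This is clear if $\beta$ is finite. Suppose that $\beta$ is infinite and that $\lambda\in K_u$ is a $\lambda$-element over $K_\beta$, where $u$ lies on $\beta$. There is $b\not\asymp1$ in $K_\beta$ with $b'=\gamma_u$. Lemma~\ref{lem:lambda}(i) gives $\lambda+\gamma_u^\dagger\sim\gamma_u/b$, so $vb$ lies in the value group of $K_u^\sharp$. This contradicts the fact that $v\gamma_u$ is a gap in $K_u^\sharp$, and the claim follows.

Let $L_\beta$ be the $T$-Liouville closure of $K_\beta$ given by Corollary~\ref{cor:unique}. It is a $T$-Liouville closure of $K$. Let $M$ be a Liouville closed $H_T$-field extension of $K$. Using Lemma~\ref{lem:sharp}(ii) and Theorem~\ref{thm:gap} alternately, we find a maximal branch $\beta$ and an embedding $K_\beta\to M$ over $K$. It extends to $L_\beta$. If $M$ is a $T$-Liouville closure of $K$, then the extended embedding is an isomorphism.

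Finally, let $\imath\colon L_\alpha\to L_\beta$ be an isomorphism over $K$. Suppose that $u$ lies on both branches, that $u$ is not a leaf, and that $\imath(K_u)=K_u$. Then $\imath(K_u^\sharp)=K_u^\sharp$ by Lemma~\ref{lem:sharp}(iv), so $\imath(\gamma_u)\sim c\gamma_u$ for some $c\in C^\times$. As $K_u^\sharp$ is closed under small integration, $\imath(\gamma_u)-c\gamma_u\in\der K_u^\sharp$. Take integrals $a\in L_\alpha$ and $b\in L_\beta$ of $\gamma_u$ with $a,b\not\asymp1$. Then
\[
\imath(a)\ \sim\ cb,\qquad\imath(a)\ \in\ cb+K_u^\sharp.
\]
The first relation shows that $\alpha$ and $\beta$ have the same letter after $u$. The second shows that $\imath$ maps the next field on the branch onto itself. By induction, $\alpha=\beta$.
\end{proof}

\noindent
An o-minimal expansion $\cR$ of the real field has an o-minimal Pfaffian closure, in which antiderivatives of continuous definable unary functions are definable~\cite{Sp99}. If $\cR$ is polynomially bounded, then its Pfaffian closure is exponentially bounded~\cite{LMS03}.

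\begin{corollary}\label{cor:pfaff}
Let $\cR$ be an o-minimal expansion of the real field which is Pfaffian closed or whose Pfaffian closure is exponentially bounded, and let $T:=\Th(\cR)$. Then every $H_T$-field has exactly one or exactly two $T$-Liouville closures.
\end{corollary}
\begin{proof}
We may assume that $\cR$ defines $\exp$. The Hardy field of the Pfaffian closure is Liouville closed, so it is $\lambda$-free by Lemma~\ref{lem:lambda}(iii). In both cases it is a coinitial extension of the Hardy field $\R\langle x\rangle$ of $\cR$; in the second case, this is witnessed by the iterated logarithms. So $\R\langle x\rangle$ is $\lambda$-free by Lemma~\ref{lem:lambda}(ii), and so is $\cH_T$ by Proposition~\ref{prop:kind}.
\end{proof}

\section{Two examples}\label{sec:examples}
\noindent
By an \textbf{Abel function} we mean a real analytic function $A\colon\R\to\R$ with $A'>0$ and $A(e^\xi)=A(\xi)+1$ for all $\xi$. Such functions exist by Kneser~\cite{Kn50}, and we fix one and call it $A$. All structures in this section expand the real field, and definability allows real parameters.

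\begin{fact}[\cite{CKP26}, Theorem 1.1 and Corollary 1.2]\label{fact:ckp}
For every Abel function $B$, the structure $\cR_B:=(\R_{\mathrm{an},\exp},B)$ is o-minimal.
\end{fact}

\subsection{Generic Abel functions}
For an Abel function $B$, put $\cS_B:=(\R_{\exp},B')$. We will choose $B$ so that $\cS_B$ defines no function that is close to a fractional iterate of $\exp$. We need the following form of Wilkie's theorem of the complement.

\begin{fact}[\cite{Wi99}, Theorems 1.8 and 1.9; see also \cite{FS08}, Section 7]\label{fact:wilkie}
In an o-minimal expansion of the real field by total $\cC^\infty$-functions, every definable set is obtained from existentially definable sets by finitely many unions, intersections, coordinate projections, and topological closures.
\end{fact}

\noindent
A \textbf{term of complexity $\leq d$} is a real polynomial of degree at most $d$ in the functions $z_i$, $e^{z_i}$, and $B^{(j)}(z_i)$, where $1\leq i,j\leq d$. The function $B$ itself does not occur in terms.

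\begin{lemma}\label{lem:approx}
Let $f\colon\R\to\R$ be continuous and definable in $\cS_B$. There is $d$ with the following property. For all $m$, all $x_1,\dots,x_m\in\R$, and all $\delta>0$, there are $n\leq d$, terms $P_2,\dots,P_n$ in $z_1,\dots,z_n$ of complexity $\leq d$, and common zeros $z^1,\dots,z^m\in\R^n$ of these terms such that
\[
|z^i_1-x_i|<\delta,\qquad|z^i_2-f(x_i)|<\delta,
\]
and $\nabla P_2,\dots,\nabla P_n$ are linearly independent at each $z^i$.
\end{lemma}
\begin{proof}
A \emph{$d$-set} is a coordinate projection of a compact zero set of a term of complexity $\leq d$. Let $\cK_d$ consist of the Hausdorff limits of $d$-sets. For each $d$ there is $d'$ such that the union and the intersection of two members of $\cK_d$, and any projection of one, lie in $\cK_{d'}$. Only the intersection needs comment. If $d$-sets $Y_k$ and $Z_k$ are within Hausdorff distance $\delta_k\to0$ of $Y$ and $Z$, then the sets $\{y\in Y_k:\operatorname{dist}(y,Z_k)\leq2\delta_k\}$ are $d'$-sets, and they converge to $Y\cap Z$ when the latter is nonempty.

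Call $X$ \emph{good} if there is $d$ such that each finite subset of $X$ lies in a member of $\cK_d$ contained in $X$. Zero sets of terms are good, as we may intersect them with closed balls. Unions, intersections, and projections of good sets are good. In particular, existentially definable sets are good. The closure of a good set $X$ is also good. Indeed, approximate a finite subset of the closure by finite subsets of $X$, enclose these in members of $\cK_d$ contained in $X$, intersect with a large ball, and pass to a convergent subsequence. By Fact~\ref{fact:wilkie}, the graph of $f$ is good.

Thus there are a term $P$, of complexity bounded in terms of $f$ alone, and numbers $\xi_i$ within $\delta$ of $x_i$, with the following properties. The zero set $Z\subseteq\R^n$ of $P$ is compact, each slice $Z_i:=Z\cap\{z_1=\xi_i\}$ is nonempty, and $|z_2-f(x_i)|<\delta$ on $Z_i$. Fix a closed ball containing $Z$ in its interior. For small $b=(b_2,\dots,b_n)$, let $z^i$ minimize $P^2-\sum_jb_jz_j$ on the slice $z_1=\xi_i$ of this ball. Then $z^i$ is close to $Z_i$, so it is an interior minimum. Hence it is a zero of each $P_j:=\der(P^2)/\der z_j-b_j$. By Sard's theorem, we may choose $b$ to be a regular value of the gradient of $P^2(\xi_i,\cdot)$ for every $i$. This gives the linear independence.
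\end{proof}

\begin{proposition}\label{prop:generic}
There is an Abel function $B$ such that no function $f$ definable in $\cS_B$ and tending to $+\infty$ has $B(f(\xi))-B(\xi)\to\alpha\in\R\setminus\Z$ as $\xi\to+\infty$.
\end{proposition}
\begin{proof}
Consider the real Banach space of bounded holomorphic functions on the strip $|\operatorname{Im}u|<1$ which have period $1$ and are real on $\R$. Let $U$ be the open set of those $\psi$ with $\psi'>-1$ on $\R$. For $\psi\in U$, the function $A_\psi:=A+\psi\circ A$ is an Abel function.

Let $N_d(\psi)$ be the supremum of the numbers of nonsingular solutions of square systems in at most $d$ variables, whose equations are real polynomials of degree at most $d$ in $z_i$, $e^{z_i}$, and $A_\psi^{(j)}(z_i)$ for $0\leq j\leq d$. It is finite by Fact~\ref{fact:ckp}. By the implicit function theorem, the sets $\{\psi\in U:N_d(\psi)\leq N\}$ are closed in $U$. The Baire category theorem shows that each $N_d$ is locally bounded on a dense open set. Choose $\psi$ near which every $N_d$ is bounded, and put $B:=A_\psi$.

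Suppose that $f$ and $\alpha$ are as in the statement. We may assume that $f$ is continuous on $\R$. Take $d$ as in Lemma~\ref{lem:approx}, and take $m$ greater than a bound for $N_d$ near $\psi$. Choose $\theta_1,\dots,\theta_m$ such that the $2m$ numbers $\theta_i$ and $\theta_i+\alpha$ are distinct modulo $1$. Let $u_i$ and $w_i$ be their preimages under $\mathrm{id}+\psi$. These are also distinct modulo $1$. For each large integer $k$, apply Lemma~\ref{lem:approx} to the points $x_i=B^{-1}(\theta_i+k)$ with a sufficiently small $\delta$. We get terms $P_2,\dots,P_n$ and points $z^{i,k}$ such that, as $k\to\infty$,
\[
A(z_1^{i,k})-k\to u_i,\qquad A(z_2^{i,k})-k\to w_i,\qquad B(z_2^{i,k})-B(z_1^{i,k})\to\alpha.
\]
Put $P_1(z):=B(z_2)-B(z_1)-\alpha-b\cdot z$. Here $b\in\R^n$ depends on $k$. It is chosen outside finitely many affine hyperplanes, so that $\nabla P_1,\dots,\nabla P_n$ are independent at each $z^{i,k}$, and so small that $e_{i,k}:=P_1(z^{i,k})\to0$.

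We now perturb $\psi$ to make each $e_{i,k}$ zero. Put
\[
Q_k(u)\ :=\ \prod_{i,j}\sin^{2d+2}\pi\big(u-A(z_j^{i,k})\big).
\]
Along a subsequence, $Q_k$ converges to a nonzero trigonometric polynomial $Q$. The $m+1$ functionals
\[
R\mapsto\int_0^1RQ,\qquad R\mapsto\int_{u_i}^{w_i}RQ\quad(i=1,\dots,m)
\]
on trigonometric polynomials of period $1$ are linearly independent, because the points $u_i,w_i$ are distinct modulo $1$. So they are independent on some subspace of dimension $m+1$. For large $k$ in our subsequence, we can therefore find $R_k$ in this subspace with $R_k\to0$ and
\[
\int_0^1R_kQ_k\ =\ 0,\qquad\int_{A(z_1^{i,k})}^{A(z_2^{i,k})}R_kQ_k\ =\ -e_{i,k}\quad(i=1,\dots,m).
\]
Then $\eta_k(u):=\int_0^uR_kQ_k$ is periodic and tends to $0$ in our Banach space. Replacing $B$ by $A_{\psi+\eta_k}$ does not change the derivatives of orders $1,\dots,d+1$ at any coordinate $z_j^{i,k}$. It changes $P_1(z^{i,k})$ to $0$. So the $m$ distinct points $z^{i,k}$ become nonsingular solutions of $P_1=\dots=P_n=0$. Thus $N_d(\psi+\eta_k)\geq m$, contradicting the choice of $m$.
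\end{proof}

\subsection{Continuum many closures}
\begin{theorem}\label{thm:many}
There is an o-minimal expansion of $\R_{\exp}$ whose theory $T$ has $\cH_T$ flexible. For this $T$, the field $\R$ with trivial derivation has $2^{\aleph_0}$ many $T$-Liouville closures.
\end{theorem}
\begin{proof}
Take $B$ as in Proposition~\ref{prop:generic} and put $T:=\Th(\cS_B)$. Let $H=\R\langle x\rangle$ be the Hardy field of $\cS_B$, and let $\gamma\in H$ be the germ of $B'$. By Proposition~\ref{prop:kind} and Theorem~\ref{thm:main}, it suffices to show that $H$ is flexible.

If $v\gamma$ is not a gap in $H$, then $\ell'\sim\gamma$ for some $\ell\in H$, and $\ell\to+\infty$ since $B\to+\infty$. The function $f:=\ell^{-1}\circ(\ell+\frac12)$ then satisfies $B(f(\xi))-B(\xi)\to\frac12$, contradicting the choice of $B$. So $v\gamma$ is a gap.

Suppose that $H$ has an obstruction $G$, with constant $r$. We may assume that $G$ is decreasing. Write $G(y)=\Phi(y,x)$ with $\Phi$ definable in $\cS_B$. For real $c\in(0,1)$ we have $G^{[\der]}(c)=G(c)'>0$, so $G'(c)<0$. By o-minimality, there is an open interval $J\subseteq(0,1)$ with real endpoints such that $\Phi$ is $\cC^1$ on $J\times(\xi_0,\infty)$ for some real $\xi_0$, and such that, in $H$, we have $G'<0$ on $J$ and the function
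\[
\rho\ :=\ G^{[\der]}/(\gamma|G'|)
\]
is monotone on $J$. We claim that $\rho(c)\asymp1$ for real $c\in J$. We have $0<\rho(c)\leq r$. If $\rho(c)\prec1$, then there is $\epsilon\prec1$ in $H$ with $\epsilon'\sim2\rho(c)\gamma$. Take a real $\tilde c\neq c$ in $J$ on a side of $c$ where $\rho\leq\rho(c)$. Then
\[
G(\tilde c+\epsilon)'\ =\ |G'(\tilde c+\epsilon)|\big(\rho(\tilde c+\epsilon)\gamma-\epsilon'\big)\ <\ 0,
\]
contradicting (H1). This proves the claim.

We can therefore find reals $c_1<c_2$ in $J$ and $r_0>c_2-c_1$ with $r_0\leq\rho\leq r$ on $[c_1,c_2]$. This means that, for large $\xi$ and all $y\in[c_1,c_2]$, the level curves of $\Phi(y,\xi)$ satisfy
\[
r_0B'(\xi)\ \leq\ dy/d\xi\ \leq\ rB'(\xi).
\]
For large $\xi$, define $f(\xi)>\xi$ by $\Phi(c_2,f(\xi))=\Phi(c_1,\xi)$. Then $f$ is definable in $\cS_B$, and
\[
0\ <\ \frac{c_2-c_1}{r}\ \leq\ B(f(\xi))-B(\xi)\ \leq\ \frac{c_2-c_1}{r_0}\ <\ 1.
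\]
The middle expression has a limit by Fact~\ref{fact:ckp}, again contradicting the choice of $B$. So $H$ has no obstruction, and it is flexible by Theorem~\ref{thm:gap}.
\end{proof}

\subsection{A gap with only one closure}
The last example exploits the oscillation between two different Abel functions; compare~\cite[Corollary 8.4]{CKP26}.

\begin{theorem}\label{thm:rigid}
There are an o-minimal expansion of $\R_{\exp}$, with theory $T$, and an $H_T$-field which has a gap but only one $T$-Liouville closure.
\end{theorem}
\begin{proof}
Let $\varphi\colon\R\to\R$ be the increasing analytic function with $\varphi(0)=0$ and $\tan\pi\varphi(u)=2\tan\pi u$. Then $B:=\varphi\circ A$ is an Abel function, and $\varphi'$ is positive, periodic, and nonconstant. Let $T$ be the theory of the structure whose definable sets are those definable in both $\cR_A$ and $\cR_B$, and let $H=\R\langle x\rangle$ be the Hardy field of this structure. We work in the Hardy field of $\cR_A$, viewed as an $H_T$-field extension of $H$. It contains the germs $A$, $\gamma:=A'$, and $\lambda:=-\gamma^\dagger$.

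No $w\in H$ has $w\asymp\gamma$. Otherwise $w/A'$ would have a nonzero real limit, and $w/B'$ would oscillate, which is impossible in $\cR_B$. The functions $\tan\pi A$ and $\tan\pi B$ have the same Schwarzian derivative. So the germ
\[
q\ :=\ \Omega(\lambda)-4\pi^2\gamma^2,
\]
which is $-2$ times this Schwarzian derivative, lies in $H$. Hence $K:=H\langle\lambda,\gamma\rangle$ is closed under $\der$ and is an $H_T$-field. We will show that $H$ is $\lambda$-free, that $v\gamma$ is a gap in $K$, and that $K$ has an obstruction. The result then follows from Theorem~\ref{thm:gap}, Proposition~\ref{prop:kind}, and Theorem~\ref{thm:main}.

\emph{The field $H$ is $\lambda$-free.} For $z\in H$, write $z=\lambda+\gamma u$. Then
\[
\Omega(z)-q\ =\ \gamma^2\big(u^2+2u'/\gamma+4\pi^2\big).
\]
If $u\preceq1$, then $u'\prec A'=\gamma$, so $\sqrt{\Omega(z)-q}\asymp\gamma$, which is impossible. So $u\succ1$. Then $(1/u)'\prec\gamma$ gives $u'/\gamma\prec u^2$, and we obtain
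\begin{equation}\label{eq:wim}
\gamma\ \prec\ |z-\lambda|\ \sim\ \sqrt{\Omega(z)-q}\ \in\ H.
\end{equation}
In particular, $\lambda$ is weakly immediate over $H$. Let $f\succ1$ in $H$. Taking $z=-(f')^\dagger$ in~\eqref{eq:wim} gives $(f'/\gamma)^\dagger\succ\gamma$. If $f'\preceq\gamma$, then $1\preceq\gamma/f'\prec A^2$, because $f'\succ(1/A)'$. This would give $(f'/\gamma)^\dagger\preceq A^\dagger\prec\gamma$. We conclude that
\[
\epsilon'\ \prec\ \gamma\ \prec\ f'\qquad\text{for all $\epsilon\prec1\prec f$ in $H$.}
\]
So $\lambda$ is a $\lambda$-element over $H$. If $z\in H$ were also one, take $z_1\in H$ with $z_1-\lambda\prec z-\lambda$. By~\eqref{eq:wim}, both $v(z-\lambda)$ and $v(z_1-\lambda)$ would be gaps in $H$. There is at most one gap, so $H$ is $\lambda$-free.

\emph{The value $v\gamma$ is a gap in $K$.} By Fact~\ref{fact:freni}, $H^{>\R}$ is coinitial in $H\langle\lambda\rangle^{>\R}$. Suppose that $w=F(\lambda)$ realizes the cut of $\gamma$ over $H$, where $F$ is $H$-definable. If $F'(\lambda)\succeq1$, then Lemma~\ref{lem:mvt} and Lemma~\ref{lem:lambda}(iv) give $w\succeq f'$ for some $f\succ1$ in $H$, a contradiction. So $|F'(\lambda)|<1/f$ for some $f\in H^{>\R}$. For $z\in H$ close enough to $\lambda$, we have $z-\lambda\preceq f^\dagger$ by Lemma~\ref{lem:lambda}(i), and hence
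\[
F(z)-w\ \preceq\ f^\dagger/f\ \asymp\ (1/f)'\ \prec\ w.
\]
Then $vF(z)=vw$ is a gap in $H$, again a contradiction.

So the cut of $\log\gamma$ over $H$ is not realized in $H\langle\lambda\rangle$. By Lemma~\ref{lem:lambda}(v), $\log\gamma$ is weakly immediate over $H$. For each $y\in H\langle\lambda\rangle$, some element of $H$ lies between $y$ and $\log\gamma$, so $\log\gamma$ is weakly immediate over $H\langle\lambda\rangle$ as well. By Fact~\ref{fact:freni}, $K$ is a coinitial extension of $H$. Thus $v\gamma$ is a gap in $K$, by Lemma~\ref{lem:lambda}(ii) and (iii).

\emph{The field $K$ has an obstruction.} For reals $a,w,\mu$ with $w>0$, there is a unique fractional linear transform $Y_{a,w,\mu}$ of $\tan\pi A$ on $[a,e^a)$ with value $0$, first derivative $w$, and second derivative $-\mu w$ at $a$. This family is definable in $\cR_A$. The same family arises from $B$, so it is also definable in $\cR_B$. We have $Y_{x,\pi\gamma,\lambda}(z)=\tan\pi(A(z)-A(x))$. It follows that
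\[
G(y)\ :=\ A^{-1}\big(A(x)+y/4\big)\qquad(0<y<1)
\]
is $K$-definable. It is increasing, with $G>x$. Differentiating $A(G(y))=A(x)+y/4$ gives $G(y)'=G'(y)(4\gamma+y')$, so $G^{[\der]}=4\gamma G'$. Thus $G$ is an obstruction.
\end{proof}

\end{document}
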